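\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Vol}{Vol}
\numberwithin{equation}{section}

\begin{document}

\title[Twisting angles and minimal fibrations]{Twisting angles of closed geodesics and minimal fibrations of hyperbolic $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a closed geodesic of complex length $\ell+i\theta$ with $|\theta|>\sqrt{14}\,\ell$ is transverse to every minimal foliation of a hyperbolic three-manifold. If such a geodesic is homotopic into a fiber, there is therefore no minimal fibration. Neither the length of the geodesic nor the genus of the fiber is restricted. For short geodesics we find the optimal threshold for transversality, which is the critical pitch $a_*\approx2.18$ of the hyperbolic helicoid. Below this threshold there is no local obstruction. We find a global one, which excludes minimal fibrations for monodromies containing a high power of a pseudo-Anosov map of a subsurface, even when the resulting short geodesic has no twisting.
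\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivating questions}
The fiber of a closed fibered hyperbolic three-manifold is isotopic to a minimal surface. By a theorem of Sullivan \cite{Sul79}, some Riemannian metric makes all the fibers minimal at once. This paper is about obstructions to that metric being the hyperbolic one.

Hyperbolic three-manifolds are assumed oriented and complete, and $S$ is a closed oriented surface of genus $g\ge2$. We use the following notation.
\begin{enumerate}
\item $\Lcal=\ell+i\theta$, with $\ell>0$ and $\theta\in[-\pi,\pi)$, is the complex length of a closed geodesic.
\item $\G=\mathrm{PSL}(2,\C)$. We identify its Lie algebra with the Killing fields of $\HH^3$, so these can be multiplied by complex numbers.
\item $\nu$ is the unit normal of a minimal surface, and $\pm k$ are its principal curvatures.
\end{enumerate}

\begin{Def}
A \textbf{minimal foliation} is a co-oriented $C^0$ foliation whose leaves are minimal surfaces tangent to a continuous plane field. It is a \textbf{minimal fibration} if its leaves are the fibers of a fibration over the circle.
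\end{Def}

The answer to the following question is conjectured to be negative; see \cite{And83,Has15,HW19}.

\begin{question}\label{Q}
Does any closed hyperbolic three-manifold have a minimal fibration?
\end{question}

Hass \cite{Has15}, in work originating in conversations with Thurston, showed that high Dehn twisting produces fibrations that cannot be made minimal. Huang and Wang \cite[Theorem 1.6]{HW19} gave an explicit criterion: there is no $C^2$ minimal fibration of genus $g$ if some closed geodesic satisfies
\begin{equation}\label{HW}
\ell<\varepsilon_{\rm Otal}(g)\quad\text{and}\quad|\theta|/\sqrt\ell>\sqrt[4]{3\pi^2}.
\end{equation}
Here $\varepsilon_{\rm Otal}(g)\le0.0152$, and $\varepsilon_{\rm Otal}(g)\to0$ as $g\to\infty$. Farre and Vargas Pallete \cite[Proposition 2.1]{FVP} improved the underlying estimate. They showed that incompressible area minimizers avoid the deep part of a Margulis tube when $\theta^2/\ell\ge1/K$ and $\ell<\delta(K)$, for any $K>1$. All these results concern short geodesics whose twisting angle is at least of order $\sqrt\ell$. In another direction, Wolf and Wu \cite{WW20} excluded families of minimal surfaces whose normal speed depends only on the principal curvatures.

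\subsection{Main results}
Our first theorem replaces $\sqrt\ell$ by $\ell$ and removes the restrictions on length and genus.

\begin{theorem}\label{main1}
In a hyperbolic three-manifold, a closed geodesic with
\[|\theta|>\sqrt{14}\,\ell\]
is everywhere transverse to every minimal foliation. In particular, if a closed fibered hyperbolic three-manifold contains such a geodesic homotopic into the fiber, then its fibration is not isotopic to a minimal one.
\end{theorem}

This contains the criterion \eqref{HW}. Indeed, \eqref{HW} forces $|\theta|>18\,\ell$, and it also forces the geodesic to be homotopic into the fiber \cite[Proposition 3.4]{HW19}.

To state the optimal constant for short geodesics, we need a definition.

\begin{Def}\label{astar}
For $-1\le b<1$ let
\[I(b)=\int_1^\infty\frac{(2b-x)\,dx}{x^2\sqrt{(x-b)(x^2-1)}}.\]
Let $b_*\in(\frac12,1)$ be the unique zero of $I$ (see \S\ref{pitch}), and put $a_*=\sqrt{(1+b_*)/(1-b_*)}\approx2.18$.
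\end{Def}

\begin{theorem}\label{main2}
For each $a>a_*$ there is $\varepsilon(a)>0$ such that, in any hyperbolic three-manifold, a closed geodesic with $\ell<\varepsilon(a)$ and $|\theta|\ge a\ell$ is everywhere transverse to every minimal foliation. In particular, such a geodesic cannot be homotopic into the fiber of a minimal fibration.

The constant $a_*$ is optimal. If a loxodromic element $\tau$ has $|\theta|\le a_*\ell$, then $\HH^3/\langle\tau\rangle$ has a smooth foliation by minimal annuli, one of which contains the core geodesic.
\end{theorem}

So when $|\theta|\le a_*\ell$, the tube around the geodesic does not by itself prevent a minimal fibration. Our third theorem gives an obstruction that reaches into this range.

\begin{theorem}\label{main3}
Let $Y\subset S$ be a proper connected essential subsurface. Let $\phi$ be a mapping class of $S$ which preserves $Y$ and is pseudo-Anosov on $Y$. Let $\psi$ be a mapping class such that $\psi(\partial Y)$ and $\partial Y$ intersect essentially. Then, for all large $n$ such that the mapping torus of $\phi^n\psi$ is hyperbolic, its fibration is not isotopic to a minimal one.
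\end{theorem}

In these manifolds $\partial Y$ becomes short, and its twisting angle can be exactly zero (\S\ref{examples}). We do not settle Question \ref{Q}.

\subsection{Comments on the techniques and constants}
Theorem \ref{main1} uses no area comparison. We prove that the unit normal of a minimal foliation is $\sqrt{14}$-Lipschitz. Along a closed geodesic that is somewhere tangent to a leaf, this normal must turn through the angle $|\theta|$. Non-explicit curvature bounds for stable minimal surfaces are due to Schoen \cite{Sch83}, and Lipschitz regularity of minimal foliations goes back to Solomon \cite{Sol86}. Our explicit constant comes from a maximum principle.

Helicoids were brought into this problem in \cite{HW19}. Their stability was studied by Mori \cite{Mor82}, and the threshold $a_*$ was found by Wang \cite{Wan19}. Foliations by helicoidal minimal surfaces of small pitch are due to Ripoll \cite{Rip89}; see also \cite{GKRB}. We include a direct proof of what we need, up to and including the threshold.

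For Theorem \ref{main3}, the manifold is almost periodic over $Y$, with an exponentially small error. We slide the part of a leaf lying over $Y$ by one period in each direction, and reattach it along its thin necks. This saves a polynomial amount of area, contradicting the calibration of \cite{Sul79,HL82}. The saving is a quantitative form of the exchange and round-off argument of Meeks and Yau \cite{MY82}.

\subsection{Outline of the paper}
Background is collected in \S2. The estimates for leaves are proved in \S3, and the main theorems in \S4. The appendix contains the helicoid computation and examples.

\section{Tool box}

\subsection{Stable minimal surfaces}\label{stable}
A minimal surface in $\HH^3$ has Gauss curvature $-1-k^2$. Its Jacobi fields are the solutions of $\Delta u=(2-2k^2)u$, and a positive Jacobi field implies stability. Since the Hopf differential is holomorphic,
\begin{equation}\label{simons}
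\Delta\log k^2=-4(1+k^2)\quad\text{where }k\ne0.
\end{equation}

Consider triples $(L,u,x)$, where $L$ is a complete simply connected minimal surface immersed in $\HH^3$, $x\in L$, and $u$ is a positive Jacobi field with $u(x)=1$. By Schoen's curvature estimate \cite{Sch83}, the Harnack inequality and elliptic regularity, \emph{the space of such triples is compact}, up to isometry, in the topology of smooth convergence on compact sets.

\subsection{Kleinian surface groups and curve complexes}
The following facts are used only for Theorem \ref{main3}. Write $\CC(Y)$ for the curve complex of $Y$ and $d_Y$ for the distance between subsurface projections. The complex is Gromov hyperbolic, and pseudo-Anosov maps act on it with positive translation length \cite{MM99}.

\begin{enumerate}
\item[(K1)] \cite{Beh06} There is $B$ with the following property. If $\partial U$ and $\partial V$ intersect essentially and a multicurve $\beta$ meets both subsurfaces $U,V$ essentially, then $\min\{d_U(\partial V,\beta),d_V(\partial U,\beta)\}\le B$.

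\item[(K2)] \cite{MM00,Min00,Min10} There is $D=D(S)$ with the following property. Suppose a Kleinian surface group has ending laminations $\lambda^\pm$ with $d_Y(\lambda^-,\lambda^+)>D$. Then $\CC(Y)$ contains a tight geodesic whose endpoints are within $D$ of the projections of $\lambda^\pm$, and whose vertices all have length at most $D$ in the three-manifold. Moreover, the length of $\partial Y$ tends to $0$ as $d_Y(\lambda^-,\lambda^+)\to\infty$.

\item[(K3)] \cite[Theorem 1.2]{Bow08} Fix $r$, and let $\alpha$ be a vertex sufficiently far from two vertices $\alpha^\pm$. Then only finitely many vertices within $r$ of $\alpha$ lie on tight geodesics joining the $r$-balls about $\alpha^-$ and $\alpha^+$. (For the Farey graph all geodesics count as tight, and this is elementary.)

\item[(K4)] Consider a sequence of discrete faithful representations $\pi_1Y\to\G$ in which $\partial Y$ and two fixed curves filling $Y$ have bounded length. Up to conjugacy, it subconverges to a discrete faithful representation. Otherwise the theorems of Morgan--Shalen and Skora (see \cite{Ota01}) would give a nonzero measured lamination in $Y$ missing both curves.

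\item[(K5)] \cite{BCM12} Let $\sigma_\infty:\pi_1Y\to\G$ be the fiber holonomy of the hyperbolic mapping torus of a pseudo-Anosov map $\phi|_Y$. Suppose a discrete faithful representation with parabolic boundary has curves of bounded length converging to each invariant lamination of $\phi|_Y$. Then these are its ending laminations, and it is conjugate to $\sigma_\infty$ or to its mirror image.

\item[(K6)] \cite[Theorem 1.11]{BDHP} On the character variety of $Y$ with parabolic boundary, the derivative of $\phi|_Y$ at the fixed point $[\sigma_\infty]$ has no eigenvalue of modulus one. The closed case is due to Kapovich \cite{Kap98}.

\item[(K7)] \cite{Can96} A locally isometric covering from $\HH^3/\sigma_\infty(\pi_1Y)$ to a hyperbolic three-manifold of infinite volume has finite degree.
\end{enumerate}

\subsection{Helicoids}
In cylindrical coordinates about a geodesic, the metric of $\HH^3$ is $dr^2+\cosh^2r\,dz^2+\sinh^2r\,d\vartheta^2$. The \textbf{screw motions of pitch $a$} are the maps $(z,\vartheta)\mapsto(z+t,\vartheta+at)$. The \textbf{helicoid} $\mathcal H_a$ is the orbit of a geodesic meeting the axis orthogonally. It is a minimal plane containing the axis. The next proposition is proved in \S\ref{pitch}.

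\begin{pro}\label{heli}
If $|a|>a_*$, then $\mathcal H_a$ is unstable. If $|a|\le a_*$, then $\mathcal H_a$ is a leaf of a smooth foliation of $\HH^3$ by minimal planes, each invariant under the screw motions of pitch $a$.
\end{pro}

\section{Curvature and necks of minimal leaves}

\subsection{An explicit curvature estimate}

\begin{pro}\label{curv}
Let $u$ be a positive Jacobi field on a complete minimal surface immersed in $\HH^3$. Then
\[|\nabla\log u|^2+\tfrac34k^2<\tfrac{21}2.\]
In particular, $|\nabla\log u|^2+k^2<14$.
\end{pro}

\begin{proof}
Put $v=\log u$, $p=|\nabla v|^2$, $q=\frac34k^2$ and $P=p+q$. By \S\ref{stable}, the supremum of $P(x)$ over all triples $(L,u,x)$ is attained. We work at a point where it is attained, and may assume $P>0$. There $\nabla q=-\nabla p$ and $\Delta P\le0$.

The Jacobi equation gives $\Delta v=2-\frac83q-p$, so $\nabla\Delta v=\frac53\nabla p$ at our point. Choose a unit vector $e$ with $\nabla v=\sqrt p\,e$, and set $h=\nabla^2v(e,e)$. Then
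\[|\nabla^2v|^2\ge h^2+(\Delta v-h)^2,\qquad
\langle\nabla v,\nabla\Delta v\rangle=\tfrac{10}3ph,\qquad
|\nabla q|^2\ge4ph^2.\]
Bochner's formula and, where $q>0$, equation \eqref{simons} give
\begin{align*}
\tfrac12\Delta p&=|\nabla^2v|^2+\langle\nabla v,\nabla\Delta v\rangle-(1+\tfrac43q)p,\\
\tfrac12\Delta q&=\frac{|\nabla q|^2}{2q}-2q(1+\tfrac43q).
\end{align*}
If $q>0$, adding these yields
\begin{align*}
0&\ge(\Delta v)^2+\frac{2P}qh^2+4\left(\tfrac43P-1\right)h-(1+\tfrac43q)(P+q)\\
&\ge\left(P-2+\tfrac53q\right)^2-\frac{2q}P\left(\tfrac43P-1\right)^2-(1+\tfrac43q)(P+q)\\
&=P^2-5P+4-\left(\tfrac{14}9P+\tfrac73+\tfrac2P\right)q+\tfrac{13}9q^2.
\end{align*}
If $q=0$, then $\nabla q=0$, $\Delta q\ge0$ and $h=0$, so the last expression is again nonpositive. Minimizing it over $q$ gives
\[1-\frac5P+\frac4{P^2}\le\frac9{52}\left(\frac{14}9+\frac7{3P}+\frac2{P^2}\right)^2.\]
For $P\ge\frac{21}2$ the left side increases and the right side decreases. At $P=\frac{21}2$, after multiplication by $P^2$, the two sides are $\frac{247}4=61.75$ and $\frac9{52}(\frac{132}7)^2<61.55$. Hence $P<\frac{21}2$.
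\end{proof}

\subsection{The normal field of a minimal foliation}

\begin{lem}\label{lip}
In a minimal foliation of a hyperbolic three-manifold, the universal cover of every leaf carries a positive Jacobi field. Along any unit speed curve, the normal $\nu$, read in a parallel frame, is $\sqrt{14}$-Lipschitz.
\end{lem}

\begin{proof}
Let the curve pass through a point $x$ of a leaf $L$ with velocity $\xi$. Let $y_j$ be its points at parameters $t_j\to0$. Over larger and larger disks in the universal cover of $L$, the leaf through $y_j$ is the normal graph of a function $w_j$. On compact sets $w_j\to0$ in $C^1$, hence smoothly. Distinct plaques are disjoint, so $w_j$ either vanishes identically or has no zero.

In the second case, $w_j$ solves a linear elliptic equation whose coefficients converge to those of the Jacobi equation. By the Harnack inequality, $w_j/w_j(x)$ subconverges smoothly to a positive Jacobi field $u$ with $u(x)=1$. Taking $\xi=\nu$ proves the first assertion.

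In either case, along a subsequence and for some such $u$,
\[\nu(y_j)-\nu(x)=t_j\big(\nabla_{\xi^\top}\nu-\langle\xi,\nu\rangle\nabla u(x)\big)+o(t_j),\]
where $\xi^\top$ is the part of $\xi$ tangent to $L$. (In the first case $\langle\xi,\nu\rangle=0$, and any $u$ will do.) The vector in parentheses has norm at most
\[k|\xi^\top|+|\nabla u(x)|\,|\langle\xi,\nu\rangle|\le\sqrt{k^2+|\nabla u(x)|^2}<\sqrt{14}\]
by Proposition \ref{curv}. This bounds the difference quotients of $\nu$ in the limit at every point, which proves the lemma.
\end{proof}

\subsection{Sliding a thin neck}
The next lemma says that moving one end of a thin neck in two opposite directions saves area on average.

\begin{lem}\label{neck}
Let $L_n\subset\HH^3$ be complete minimal planes carrying positive Jacobi fields. Let $\tau_n\in\G$ be loxodromic, preserving $L_n$ and its normal, and translating a geodesic of $L_n$ by $l_n\to0$. Write $\tau_n=\exp Z_n$, where $Z_n$ is the Killing field along the axis of $\tau_n$ with rotational part in $[-\pi,\pi)$. Let $\kappa_n\to\kappa\in\C\setminus\R$ and $R_n=\exp(\kappa_nZ_n)$. Let $s$ be the signed distance in $L_n$ from the geodesic, and $A_n=\{|s|\le2\}/\langle\tau_n\rangle$.

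After passing to a subsequence, there are $\delta>0$ and maps $F_n^\pm:A_n\to\HH^3/\langle\tau_n\rangle$, equal to the inclusion for $s\le-1$ and to $R_n^{\pm1}$ for $s\ge1$, such that
\[\Area(F_n^+)+\Area(F_n^-)\le2\Area(A_n)-\delta\,l_n^3.\]
\end{lem}

\begin{proof}
Use Fermi coordinates $(s,t)$ on $L_n$, so that $\tau_n$ acts by $t\mapsto t+l_n$. Move the coordinate frame at $(0,0)$ to a fixed frame of $\HH^3$. By \S\ref{stable}, we may assume that the parametrized surfaces converge smoothly to a minimal surface $L$.

Let $e_n(t)\in\G$ carry the frame at $(0,0)$ to the frame at $(0,t)$. These paths converge smoothly and $e_n(l_n)=\tau_n$. Hence $Z_n/l_n$ converges to a Killing field $X$. The isometry $\exp(tX)=\lim\tau_n^{\lfloor t/l_n\rfloor}$ acts on $L$ by translating the second coordinate. So $X=\partial_t$ on $L$, and $L$ has metric $ds^2+f(s)^2dt^2$ with
\[f(0)=1,\qquad f'(0)=0,\qquad f''=(1+k^2)f.\]

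Every Killing field of $\HH^3$ satisfies $\operatorname{curl}X=\pm2iX$, with the sign fixed by orientation conventions. The restriction to $L$ of the one-form dual to $X$ is $f^2dt$, so $\langle\operatorname{curl}X,\nu\rangle=\pm2f'$. Therefore the Jacobi field
\[\eta=\langle\kappa X,\nu\rangle=\pm(\operatorname{Im}\kappa)f'\]
satisfies $\eta(0)=0$ and $\eta'(0)\ne0$.

Let $\chi(s)$ be smooth, equal to $0$ for $s\le0$ and to $1$ for $s\ge1$. Let $\zeta(s)$ be smooth and supported in $(-1,1)$. Define
\[F_{n,\epsilon}(x)=\exp\big(\epsilon\chi(s)\kappa_nZ_n/l_n\big)\cdot\exp_x\big(\epsilon\zeta(s)\nu\big).\]
This map commutes with $\tau_n$. Near $\epsilon=0$, the functions $\mathcal A_n(\epsilon)=l_n^{-1}\Area(F_{n,\epsilon}|_{A_n})$ converge in $C^2$ to a function $\mathcal A(\epsilon)$. The limit is the area, per unit of $t$, of the corresponding variation of $L$.

Put $Q(\zeta_1,\zeta_2)=\int(\zeta_1'\zeta_2'+(2-2k^2)\zeta_1\zeta_2)f\,ds$. We claim that
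\begin{equation}\label{second}
\mathcal A''(0)=\int\chi'^2\eta^2f\,ds+2Q(\chi\eta,\zeta)+Q(\zeta,\zeta).
\end{equation}
Indeed, $\kappa X$ generates isometries, so the first motion alone multiplies the area element by
\[\big((1+\epsilon\chi'\langle\kappa X,\partial_s\rangle)^2+\epsilon^2\chi'^2\eta^2\big)^{1/2}.\]
This gives the first term. The other two terms are the usual second variation, since $\zeta$ has compact support.

Now take $\chi(s)=\chi_0(s/\beta)$ for a fixed cutoff $\chi_0$, and let $\beta\to0$. Since $\eta(0)=0$, the first term of \eqref{second} tends to $0$, and $\chi\eta\to\eta\mathbf 1_{s>0}$ in $H^1$. Integrating by parts, we find that \eqref{second} tends to
\[-2\zeta(0)\eta'(0)+Q(\zeta,\zeta).\]
This is negative for a suitable small $\zeta$. Fix $\zeta$ and $\chi$ with $\mathcal A''(0)<0$, and set $F_n^\pm=F_{n,\pm l_n}$. Then
\[\Area(F_n^+)+\Area(F_n^-)-2\Area(A_n)=l_n^3\big(\mathcal A''(0)+o(1)\big).\qedhere\]
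\end{proof}

\section{Applications}

\subsection{Proof of Theorem \ref{main1}}
Suppose that the closed geodesic $\gamma$ is tangent to a leaf at $x=\gamma(0)$. Parallel transport $\nu(\gamma(t))$ back to $x$ for $0\le t\le\ell$. By Lemma \ref{lip}, this gives a path of length at most $\sqrt{14}\,\ell$ in the unit sphere at $x$. The path joins $\nu(x)$ to its rotation through the angle $\pm\theta$ about $\gamma'(0)$. Since $\nu(x)\perp\gamma'(0)$, these endpoints are at spherical distance $|\theta|$. Thus $|\theta|\le\sqrt{14}\,\ell$.

A closed curve everywhere transverse to a fibration has nonzero intersection number with the fiber, so it is not homotopic into the fiber. \qed

\begin{cor}\label{vol}
There is a universal $c>0$ such that, in a closed hyperbolic three-manifold $M$ with a minimal fibration, every closed geodesic homotopic into the fiber has $\ell\ge c/\Vol(M)$.
\end{cor}

\begin{proof}
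We may assume that the geodesic is primitive and short. By Theorem \ref{main1}, $|\Lcal|\le\sqrt{15}\,\ell$. Its holonomy moves points at distance $r$ from the axis by at most $|\Lcal|\cosh r$. If $\mu$ is a Margulis constant, the tube of radius $R$ given by $|\Lcal|\cosh R=\mu$ is therefore embedded. Hence
\[\Vol(M)\ge\pi\ell\sinh^2R\ge\frac{\pi\mu^2}{15\,\ell}-\pi\ell.\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
Suppose there are closed geodesics with $\ell_n\to0$ and $|\theta_n|\ge a\ell_n$, each tangent somewhere to a minimal foliation. By Theorem \ref{main1}, we may assume that $\theta_n/\ell_n\to a'$ with $a\le|a'|\le\sqrt{14}$. Lift to $\HH^3$ so that the geodesics become a fixed axis and the tangencies occur at a fixed point $o$.

By Lemma \ref{lip}, the normal fields subconverge to a Lipschitz unit field $\nu$. The $\lfloor t/\ell_n\rfloor$-th powers of the holonomies converge to screw motions of pitch $a'$, so $\nu$ is invariant under these motions. In particular, $\nu$ is perpendicular to the axis along its whole length.

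By \S\ref{stable}, the universal covers of the leaves through $o$ subconverge to a complete stable minimal surface $L$, which is everywhere normal to $\nu$. The axis passes through $o$ and is tangent to the Lipschitz plane field $\nu^\perp$. By uniqueness for ordinary differential equations, it lies in $L$ near $o$. Along the axis, $L$ has the same tangent planes as a helicoid $\mathcal H_{a'}$. Uniqueness in the analytic Cauchy problem and analytic continuation give $L=\mathcal H_{a'}$. This contradicts Proposition \ref{heli}.

For the optimality statement, take the foliation of Proposition \ref{heli} with pitch $\theta/\ell$ and divide by $\tau$. \qed

\subsection{Proof of Theorem \ref{main3}}
Replace $\phi$ by a power and $\psi$ by one of finitely many classes $\phi^j\psi$. We may then assume that $\phi$ preserves each component of $\partial Y$.

Suppose that for infinitely many $n$ the mapping torus $M_n$ of $f_n=\phi^n\psi$ is hyperbolic and its fibration is isotopic to a minimal one. Let $\rho_n:\pi_1S\to\G$ be the fiber holonomy and $\Gamma_n$ its image. Let $\sigma_\infty$ be as in (K5). We pass to subsequences freely, and $c,C$ denote positive constants independent of $n$.

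The class $f_n$ has word length $O(n)$. So $M_n$ has a triangulation with $O(n)$ simplices, and $\Vol(M_n)\le Cn$. By Corollary \ref{vol},
\begin{equation}\label{lower}
\text{each component of $\partial Y$ has length at least $c/n$ in $M_n$.}
\end{equation}
We will show that these lengths are exponentially small.

\medskip\noindent\emph{Step 1: the geometry over $Y$ is nearly periodic.}
Let $Y_j=f_n^j(Y)$. Then $Y_{-1}=\psi^{-1}Y$ and $Y_1=\phi^n\psi Y$. So $\partial Y_{\pm1}$ both cross $\partial Y$, and $d_Y(\partial Y_{-1},\partial Y_1)\to\infty$.

We claim that, for large $n$ and all $j\ge1$, $\partial Y_j$ crosses $\partial Y$ and $d_Y(\partial Y_1,\partial Y_j)\le B$. If this holds for $j$, then applying $f_n$ shows that $d_{Y_1}(\partial Y,\partial Y_{j+1})$ is large. Hence $\partial Y_{j+1}$ crosses $\partial Y$, and (K1) gives the claim for $j+1$. The same argument applies to negative $j$.

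As $j\to\pm\infty$, the curves $\partial Y_j$ converge to the invariant laminations $\lambda_n^\pm$ of $f_n$, which are the ending laminations of $\rho_n$. So for a fixed curve $\alpha\in\CC(Y)$,
\[d_Y(\lambda_n^-,\alpha)\le C,\qquad d_Y(\lambda_n^+,\phi^n\alpha)\le C.\]

By (K2), the length of $\partial Y$ tends to $0$. Moreover, a tight geodesic of curves of length at most $D$ fellow travels $\alpha,\phi\alpha,\dots,\phi^n\alpha$. Fix a large $m$ and let $m\le j\le n-m$. Translate by $\phi^{-j}$ the part of this geodesic running from near $\phi^{j-m}\alpha$ to near $\phi^{j+m}\alpha$, and apply (K3). We get a finite set $\mathcal B\subset\CC(Y)$, independent of $n$ and $j$, such that some curve in $\phi^j\mathcal B$ has $\rho_n$-length at most $D$.

Take any $j_n\in[n/4,3n/4]$, and consider $\rho_n\circ\phi_*^{j_n}|_{\pi_1Y}$. Along a diagonal subsequence, for each $j\in\mathbb Z$ a fixed curve $\beta_j\in\phi^j\mathcal B$ eventually has length at most $D$. The curves $\beta_0,\beta_j$ fill $Y$ when $j$ is large, so (K4) gives a discrete faithful limit. Its boundary holonomy is parabolic, and all the $\beta_j$ have length at most $D$. By (K5), it is conjugate to $\sigma_\infty$ or to its mirror image.

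Thus the characters $\xi_j=[\rho_n\circ\phi_*^j|_{\pi_1Y}]$, for $n/4\le j\le3n/4$, are uniformly close to this pair of fixed points of $\phi$. By continuity of the action of $\phi$, for each large $n$ they are all close to the same one. We may assume it is $[\sigma_\infty]$.

\medskip\noindent\emph{Step 2: the error is exponentially small.}
Near $[\sigma_\infty]$ the character variety of $Y$ is a manifold. The squared boundary traces define a $\phi$-invariant submersion on it, because $H^2(Y,\partial Y;\mathfrak{sl}_2\C)$ is dual to $H^0(Y;\mathfrak{sl}_2\C)=0$. Choose coordinates that include these traces.

The differences $d_j=\xi_{j+1}-\xi_j$ are tangent to the level sets and satisfy $|d_{j+1}-Td_j|\le o(1)|d_j|$, where $T$ is the hyperbolic linear map of (K6). Compare the stable and unstable parts of $d_{\lfloor n/2\rfloor}$ in an adapted norm. If the unstable part is the larger, then $d_j$ grows exponentially as $j$ increases. Otherwise it grows exponentially as $j$ decreases. Since all the $d_j$ in our range are small,
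\[|d_{\lfloor n/2\rfloor}|\le\epsilon_n:=e^{-cn}.\]

Change the marking by $\phi^{\lfloor n/2\rfloor}$ and conjugate, so that $\sigma_n=\rho_n|_{\pi_1Y}$ converges to $\sigma_\infty$. Let $h_\infty\in\G$ be the monodromy element, so that $h_\infty\sigma_\infty h_\infty^{-1}=\sigma_\infty\circ\phi_*$. Near $\sigma_\infty$, representations form a principal $\G$-bundle over characters. So there are $h_n\to h_\infty$ such that, for each fixed $w\in\pi_1Y$,
\begin{equation}\label{almost}
h_n^{\pm1}\sigma_n(w)h_n^{\mp1}=\sigma_n(\phi_*^{\pm1}w)+O(\epsilon_n).
\end{equation}

Let $\gamma\in\pi_1Y$ represent a boundary component, and write $\phi_*\gamma=w\gamma w^{-1}$. Write $\sigma_n(\gamma)=\exp Z_n$, where $Z_n\to Z_\infty$ and $Z_\infty\neq0$ is nilpotent. The elements $\sigma_\infty(w)^{-1}h_\infty$ and $\sigma_\infty(\gamma)$ generate a rank two cusp group of the mapping torus of $\phi|_Y$. Hence $\sigma_\infty(w)^{-1}h_\infty=\exp(\kappa Z_\infty)$ with $\kappa\notin\R$.

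Write $\sigma_n(w)^{-1}h_n=\exp(V_n)\exp(\kappa_nZ_n)$, where $\kappa_n\to\kappa$ and $V_n\to0$ lies in a fixed complement of $\C Z_\infty$. By \eqref{almost}, $\exp V_n$ fixes $Z_n$ up to $O(\epsilon_n)$. Since $\operatorname{ad}Z_\infty$ is injective on the complement, $V_n=O(\epsilon_n)$. Put $R_n=\exp(\kappa_nZ_n)$. Using \eqref{almost} once more for the second equation, we obtain
\begin{equation}\label{bdry}
\sigma_n(w)^{-1}h_n=R_n+O(\epsilon_n),\qquad
\sigma_n(\phi_*^{-1}w)\,h_n^{-1}=R_n^{-1}+O(\epsilon_n).
\end{equation}

\medskip\noindent\emph{Step 3: a leaf has bounded geometry over $Y$.}
Let $\Gamma_\infty$ be a geometric limit of the groups $\Gamma_n$. It contains $\sigma_\infty(\pi_1Y)$, so it is discrete and torsion free. In particular,
\begin{equation}\label{discrete}
\rho_n(w_n)\to1\quad\Longrightarrow\quad w_n=1\text{ for large }n.
\end{equation}
It has infinite covolume, since otherwise the groups $\Gamma_n$ would eventually have finite covolume. By (K7), $\sigma_\infty(\pi_1Y)$ has finite index in $\Gamma_\infty$.

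Let $h=\lim\rho_n(w_n)\in\Gamma_\infty$. Then $h^j=\sigma_\infty(w)$ for some $j\ge1$ and $w\in\pi_1Y$, and \eqref{discrete} gives $w_n^j=w$ for large $n$. Roots in $\pi_1S$ are unique, and subsurface groups are closed under taking roots. So $w_n$ is eventually a fixed element of $\pi_1Y$. Hence $\Gamma_\infty=\sigma_\infty(\pi_1Y)$.

Lift the minimal fibration to $\HH^3$. Let $L_n$ be the leaf through a fixed point $o$; it is a $\Gamma_n$-invariant plane. The surfaces $\Sigma_n=L_n/\Gamma_n$ have curvature in $[-15,-1]$, area at most $4\pi(g-1)$, and injectivity radius at $o$ bounded below. Based at $o$, they subconverge smoothly to a complete surface of finite area. A compact core $K$ of the limit is realized in $\Sigma_n$ as an incompressible subsurface. Its boundary curves are homotopic to geodesics of $\Sigma_n$ whose lengths tend to $0$.

Generators of $\pi_1K$ have bounded images under $\rho_n$. By \eqref{discrete} and the description of $\Gamma_\infty$, we may therefore assume that $\pi_1K$ is a fixed subgroup of $\pi_1Y$. Its peripheral elements are parabolic under $\sigma_\infty$, so they are peripheral in $Y$. Thus $\pi_1K$ has finite index in $\pi_1Y$. Being closed under roots, it equals $\pi_1Y$.

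\medskip\noindent\emph{Step 4: cut and paste.}
Let $N_n=\HH^3/\sigma_n(\pi_1Y)$. The surface $L_n/\sigma_n(\pi_1Y)\subset N_n$ has an intrinsic convex core, bounded by closed geodesics of lengths $l_{n,j}\to0$. Let $W_n$ be the intrinsic $2$-neighborhood of this core. It is the union of $K$ and one annulus for each boundary component. For large $n$, each annulus ends in a neck $\{|s|\le2\}$ as in Lemma \ref{neck}, where we take $s>0$ on the side of $K$.

The normal field $\nu$ of the lifted foliation is Lipschitz. It is divergence free because the leaves are minimal. So $\iota_\nu d\Vol$ is a closed two-form of norm one, which restricts to the area form on $W_n$. Also $H_2(N_n)=0$, since $\pi_1Y$ is free. Therefore
\begin{equation}\label{calib}
\Area(F)\ge\Area(W_n)
\end{equation}
for every smooth map $F:W_n\to N_n$ that agrees with the inclusion on $\partial W_n$.

We construct two such maps. Cover $K$ by a fixed finite collection of disks, and choose lifts to $L_n$ that converge as $n\to\infty$. On each disk, consider the isometric map $x\mapsto[h_n^{\pm1}\tilde x]\in N_n$, where $\tilde x$ is the chosen lift. On the annulus of a boundary element $\gamma$, consider $x\mapsto[R_n^{\pm1}\tilde x]$, where $\tilde x$ lies in the lift preserved by $\gamma$. This is well defined because $R_n$ commutes with $\sigma_n(\gamma)$.

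By \eqref{almost} and \eqref{bdry}, these maps differ by $O(\epsilon_n)$ in $C^1$ on the overlaps, which lie in a region of bounded geometry. Patch them with a fixed partition of unity. We obtain maps $W_n\to N_n$ of area at most $\Area(W_n)+C\epsilon_n$, equal to $R_n^{\pm1}$ on each neck.

Now replace these maps on each neck by those of Lemma \ref{neck}. The resulting maps $F^\pm$ agree with the inclusion on $\partial W_n$, and
\[\Area(F^+)+\Area(F^-)\le2\Area(W_n)+C\epsilon_n-\delta\sum_jl_{n,j}^3.\]
By \eqref{calib}, $l_{n,j}^3\le Ce^{-cn}$. But $l_{n,j}$ is at least the length of the corresponding closed geodesic of $M_n$. This contradicts \eqref{lower} for large $n$. \qed

\subsection{Final remarks}
\begin{enumerate}
\item Question \ref{Q} remains open. We have also not proved that \emph{every} sufficiently short geodesic in a fiber is an obstruction. Step 2 above needs a repeating pattern, which a general short geodesic does not supply.
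\item The optimality in Theorem \ref{main2} concerns complete hyperbolic manifolds. It does not assert that a closed example exists.
\item The best constant in the transversality statement of Theorem \ref{main1} lies between $a_*$ and $\sqrt{14}\approx3.74$. We do not know its value.
\end{enumerate}

\section{Appendix}

\subsection{The critical pitch}\label{pitch}
The $b$-derivative of $(2b-x)/\sqrt{x-b}$ is $(\frac32x-b)(x-b)^{-3/2}>0$. So $I$ is strictly increasing. Also $I(\frac12)<0$, and $I(b)\to+\infty$ as $b\to1$. This justifies Definition \ref{astar}. The decimal value of $a_*$ is not used in any proof.

\begin{proof}[Proof of Proposition \ref{heli}]
The quotient of $\HH^3$ by the screw motions is a plane with polar coordinates $r$ and $\varphi=\vartheta-az$. The area of an invariant surface, per unit of $z$, is the length of its image in the metric
\[f^2dr^2+m^2d\varphi^2,\qquad f^2=\cosh^2r+a^2\sinh^2r,\quad m=\sinh r\cosh r.\]
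Geodesics of this metric correspond to invariant minimal surfaces, and diameters correspond to helicoids. Put $b=(a^2-1)/(a^2+1)$, so that $|a|\le a_*$ if and only if $I(b)\le0$. Then $f\,dr=E(m)\,dm$, where
\[E(m)=\frac1y\sqrt{\frac{y-b}{1-b}},\qquad y=\cosh2r=\sqrt{1+4m^2}.\]
Let $c\ge0$ and $y_0=\sqrt{1+4c^2}$. Changing variables from $m$ to $y/y_0$ gives
\begin{equation}\label{abel}
\int_c^\infty\frac{E'(m)\,dm}{\sqrt{m^2-c^2}}=\frac{I(b/y_0)}{y_0^{3/2}\sqrt{1-b}}.
\end{equation}

Along a diameter, $m$ is a Jacobi field. Reduction of order gives the even Jacobi field
\[J(m)=E(m)-m\int_0^m\frac{E'(\mu)}\mu\,d\mu,\qquad (J/m)'=-E/m^2.\]
By \eqref{abel}, $J/m$ decreases from $+\infty$ to $-I(b)/\sqrt{1-b}$ as $m$ runs over $(0,\infty)$.

If $I(b)>0$, then $J$ has two zeros on the diameter, which therefore contains conjugate points. So $\mathcal H_a$ has an invariant variation, compactly supported in $r$, with negative second variation per unit of $z$. Cutting it off over a long interval of $z$ shows that $\mathcal H_a$ is unstable.

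Suppose now that $I(b)\le0$, so that $J>0$. Consider the geodesics orthogonal to the line $\{\varphi=0,\pi\}$. By Clairaut's relation, the one through the point $m=c>0$, $\varphi=0$ is
\[\pm\varphi=\Phi(c,m):=\int_c^m\frac{c\,E(\mu)\,d\mu}{\mu\sqrt{\mu^2-c^2}},\qquad m\ge c.\]
We have $\Phi(c,\infty)=\int_0^{\pi/2}E(c\sec\beta)\,d\beta$. Its derivative in $c$ is \eqref{abel}, which is nonpositive because $b/y_0\le b_*$. The tail $\Phi(c,\infty)-\Phi(c,m)$ has positive derivative in $c$. Hence $\partial_c\Phi(c,m)<0$ for $c<m$.

For fixed $m$, the angle $\Phi(c,m)$ therefore decreases from $\pi/2$ to $0$ as $c$ runs over $(0,m]$. So these geodesics, their mirror images and the diameter $\varphi=\pm\pi/2$ cover the plane exactly once. Their variation fields never vanish, by $\partial_c\Phi<0$ and $J>0$. They thus form a smooth foliation, whose preimage in $\HH^3$ is the required one.
\end{proof}

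\subsection{Examples}\label{examples}
The first computer example in \cite[\S5.2]{HW19} is a genus two bundle with a fiber curve of computed complex length $0.1056+0.8448\,i$. That curve is too long for \eqref{HW}. Its ratio $|\theta|/\ell$ is about $8$, well within the range of Theorem \ref{main1}.

Finally, here are manifolds covered by Theorem \ref{main3} in which $\partial Y$ has no twisting. Let $S$ have genus two and let $Y$ be a one-holed torus. Let $h$ be an order four map that turns $Y$ and its complement by opposite quarter turns. It exchanges two curves $\alpha,\beta\subset Y$ meeting once, and $h^2$ is the hyperelliptic involution, which is central.

Put $\phi=T_\alpha T_\beta^{-1}$, where $T$ denotes a Dehn twist, and put $\psi=\omega h\omega^{-1}h^{-1}$. Choose the mapping class $\omega$ so that $\partial Y$ and $\psi(\partial Y)$ fill $S$. Then $\phi^n\psi$ is pseudo-Anosov for large $n$, by the standard subsurface projection argument (cf.\ \cite{CLM12}).

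The map $h$ conjugates both $\phi$ and $\psi$ to their inverses. Hence $\phi^nh$ conjugates $\phi^n\psi$ to its inverse and preserves $\partial Y$. By Mostow rigidity, $M_n$ has an orientation reversing isometry preserving the geodesic $\partial Y$. So $\theta\equiv-\theta\pmod{2\pi}$. The complex length of $\partial Y$ tends to $0$ by Step 1, which does not use the minimal fibration. Therefore $\theta=0$ for all large $n$.

\end{document}
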